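\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,left=30mm,right=30mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Wrm}{\mathrm{W}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\ee}{\mathrm{e}}
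\newcommand{\di}{\mathrm{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ts}{\mathsf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pth}{\partial_\theta}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\dpr}[1]{\langle #1\rangle}
\newcommand{\proofstep}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\Diss}{Diss}

\begin{document}

\title[Regularity and uniqueness of two-speed solutions]{Regularity and generic uniqueness of two-speed solutions to non-convex rate-independent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the slow-loading limit $\lambda\downarrow0$ of
\[
 \lambda\dot u_\lambda+\partial R_1(\dot u_\lambda)-\Delta u_\lambda+\DD W_0(u_\lambda)\ni f,
\]
where $R_1$ is a $1$-homogeneous friction potential and $W_0$ is non-convex. We bound the length of the viscous trajectories in $\Wrm^{1,2}\cap\Lrm^\infty$, in every dimension, on arbitrary bounded domains, and without growth conditions. This yields two-speed solutions of bounded variation in that space. For scalar equations and cooperative systems we prove that the limit is unique, and that the whole family $u_\lambda$ converges, for all constant shifts of the loading outside a countable set. For almost every shift the error is $\mathrm O(\sqrt\lambda)$. Examples show that neither the exceptional set nor the rate can be improved. For general systems generic uniqueness is false: under Neumann conditions there is an open set of spatially constant $\Crm^2$-loadings in which uniqueness always fails and convergence generically fails.
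\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic model for dry friction in a non-convex energy landscape is the system
\begin{equation}\label{eq:model}
 \lambda\dot u_\lambda+\frac{\dot u_\lambda}{\abs{\dot u_\lambda}}-\Delta u_\lambda+\DD W_0(u_\lambda)=f,\qquad u_\lambda\colon[0,T]\times\Omega\to\R^m,
\end{equation}
in which $\lambda>0$ is a small viscosity and $W_0$ may have several wells. Its solutions alternate between slow sliding and fast transitions, and the latter turn into jumps as $\lambda\downarrow0$.

Rindler, Schwarzacher and Vel\'azquez~\cite{RSV} described the limits as \emph{two-speed solutions}. After a change of the slow time, such a solution solves the rate-independent equation in the strong sense, and each jump consists of countably many solutions of~\eqref{eq:model} with $\lambda=1$ and frozen loading. Their existence theorem~\cite[Theorem~2.2]{RSV} covers $d\in\{2,3\}$, domains of class $\Crm^{1,1}$, and potentials of polynomial growth. It gives bounded variation in time with values in $\Lrm^1$. Closely related are the parametrized solutions of Efendiev--Mielke~\cite{EM} and Mielke--Zelik~\cite{MZ} and the balanced viscosity solutions of Mielke--Rossi--Savar\'e~\cite{MRS12,MRS16}. In that theory, bounds on the length of the trajectories in the energy space are known under suitable conditions on the energy, see~\cite{MZ,MRS16,Knees}.

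All of these results rest on compactness, as does the recent theory for the frictionless case~\cite{ARS}. They provide a limit along \emph{some} sequence $\lambda_j\downarrow0$. They do not say whether another sequence leads to another evolution, and they give no error estimate. The limit problem can indeed have several solutions, see~\cite[Example~2.8]{RSV}.

The present work has two main results. Theorem~\ref{thm:ex} and Corollary~\ref{cor:slow} strengthen the existence and approximation theorems of~\cite{RSV}. They remove the restrictions on the dimension, the domain and the growth of $W_0$, and they replace $\Lrm^1$ by $\Wrm^{1,2}\cap\Lrm^\infty$. The $\Lrm^\infty$-bound appears to be new, and it is the key to the second result.

Theorem~\ref{thm:uniq} concerns scalar equations and cooperative systems. Write $u^c_\lambda$ for the viscous solution and $u^c$ for any solution of the limit problem with loading $f+c$, where $c$ is a constant. We prove that
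\[
 u^{c-C\sqrt\lambda}(t)\le u^c_\lambda(t)\le u^{c+C\sqrt\lambda}(t)\qquad\text{for } t\ge C\sqrt\lambda .
\]
It follows that $u^c$ is unique and that $u^c_\lambda\to u^c$ for all but countably many $c$, with rate $\sqrt\lambda$ for almost every $c$. No monotonicity of the loading is required, and there may be infinitely many jumps.

One would like to have convergence for every loading, or at least for generic loadings of every system. We show that both statements are false, and that the rate is optimal (Examples~\ref{ex:countable}--\ref{ex:node}). The counterexample for systems uses Neumann conditions and spatially constant loadings of class $\Crm^2$. We do not know whether generic uniqueness for general systems holds in the larger class of all Lipschitz loadings, or under Dirichlet conditions.

Three ideas enter the proofs. First, the friction term drops out of Kato's inequality~\cite{Kato} for the velocity, so that $\abs{\dot u_\lambda}$ is a subsolution of a linear heat equation. Second, we parametrize by a smoothed dissipation, which makes the viscous multiplier Lipschitz continuous and separates the two speeds automatically. Third, a stable state of one evolution is a strict barrier, for a short time, for an evolution with a shifted loading. The two evolutions can therefore serve as barriers for each other in turn. The $\Lrm^\infty$-bound supplies enough almost stable times to do this for $\lambda>0$.

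Order methods have been used for rate-independent problems before. Courte, Dondl and Stefanelli~\cite{CDS,CD} proved comparison principles for viscosity solutions of equations with dry friction, and~\cite{CD} identifies the vanishing viscosity limit of a non-convex ODE with a Perron solution. A one-dimensional state variable is also treated in~\cite{RS}. Feldman, Kim and Po\v{z}\'ar~\cite{FKP} use obstacles and comparison for droplets under piecewise monotone forcing. That an ordered family can branch for only countably many parameters is familiar from level set flows. Our counterexample for systems is a folded node in the sense of~\cite{SW}; for canards in a different friction model see~\cite{BBK}.

Section~\ref{sc:main} contains the setup, the results and the examples. The viscous problem is analyzed in Section~\ref{sc:visc}, and the limit is constructed in Section~\ref{sc:limit}. Section~\ref{sc:comp} is devoted to comparison and uniqueness.

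\section{Setup and main results}\label{sc:main}

\subsection{Problem formulation}

Let $d,m\ge1$ and let $\Omega\subset\R^d$ be open and bounded. Let $V$ be $\Wrm^{1,2}_0(\Omega;\R^m)$ (the Dirichlet case) or $\Wrm^{1,2}(\Omega;\R^m)$ (the Neumann case). We write $\norm{\cdot}_p$ for the norm of $\Lrm^p=\Lrm^p(\Omega;\R^m)$ and $\dpr{\cdot,\cdot}$ for the $\Lrm^2$-product. By $\Delta u=g\in\Lrm^2$ we mean that $u\in V$ and $\dpr{\nabla u,\nabla\psi}=-\dpr{g,\psi}$ for all $\psi\in V$. Set
\begin{gather*}
 X:=V\cap\Lrm^\infty,\qquad \norm{u}_X:=\norm{\nabla u}_2+\norm{u}_\infty,\qquad \Rcal_1(v):=\int_\Omega R_1(v)\dd x,\\
 \Wcal(u):=\int_\Omega\frac{\abs{\nabla u}^2}{2}+W_0(u)\dd x,\qquad \Ecal(t,u):=\Wcal(u)-\dpr{f(t),u},\\
 Au:=-\Delta u+\DD W_0(u)\quad\text{on}\quad\Dcal:=\{u\in V:\Delta u,\ \DD W_0(u)\in\Lrm^2\}.
\end{gather*}
Let $K:=\partial R_1(0)$. Then $\sigma\in\partial R_1(v)$ if and only if $\sigma\in K$ and $\sigma\cdot v=R_1(v)$. Moreover, $(I+\partial R_1)^{-1}\xi=Q(\xi):=\xi-\mathrm{proj}_K\xi$. A state $u\in\Dcal$ is \emph{stable} at time $t$ if $f(t)-Au\in K$ almost everywhere.

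A curve $u$ is \emph{regular} if $u\in\Wrm^{1,2}(I;\Lrm^2)$ and $Au\in\Lrm^2(I;\Lrm^2)$ for every compact subinterval $I$ of its domain. A \emph{strong solution} of the viscous problem is a regular curve on $[0,\infty)$ with
\begin{equation}\label{eq:visc}
 \lambda\dot u_\lambda+\partial R_1(\dot u_\lambda)+Au_\lambda\ni f\quad\text{a.e.},\qquad u_\lambda(0)=u_0 .
\end{equation}
Here $f$ is extended constantly outside $[0,T]$. Equivalently, $\lambda\dot u_\lambda=Q(f-Au_\lambda)$.

A \emph{parametrized solution} of the limit problem is a triple $(\ts,U,\rho)$ on an interval $[0,S]$, where $\ts$ is Lipschitz and non-decreasing with range $[0,T]$, $U$ is regular, $\rho\ge0$ is bounded and measurable, and
\begin{equation}\label{eq:param}
 \rho U'+\partial R_1(U')+AU\ni f(\ts),\qquad \rho\,\ts'=0\quad\text{a.e.},\qquad U(0)=u_0 .
\end{equation}
This is the notion of~\cite{MZ,MRS16,Knees}. An unbounded $\rho$ with $\int\rho\norm{U'}_2^2\dd s<\infty$ is reduced to our case by the substitution $\di\tilde s=\di s/(1+\rho)$. The chain rule gives the energy balance
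\begin{equation}\label{eq:balance}
 \frac{\di}{\di s}\Ecal(\ts,U)=-\rho\norm{U'}_2^2-\Rcal_1(U')-\dpr{(f\circ\ts)',U}.
\end{equation}
The evolution in the original time is the right-continuous map
\[
 u(t):=U\bigl(\max\ts^{-1}(t)\bigr),\qquad t\in[0,T].
\]

We call a parametrized solution a \emph{two-speed solution} if $\rho$ is Lipschitz and $\rho(S)=0$. On $\{\rho=0\}$ it solves the rate-independent equation. On each component $I_i$ of $\{\rho>0\}$ the time $\ts$ has a constant value $t_i$. Since $\rho$ is Lipschitz, the substitution $\di\theta=\di s/\rho$ maps $I_i$ onto $\R$, or onto $[0,\infty)$ if $0\in I_i$. It turns $U$ into a regular solution $z^i$ of
\begin{equation}\label{eq:transient}
 \pth z^i+\partial R_1(\pth z^i)+Az^i\ni f(t_i).
\end{equation}
We call the $z^i$ the \emph{transients} and put $\Diss(z^i):=\int\norm{\pth z^i}_2^2+\Rcal_1(\pth z^i)\dd\theta$.

\subsection{Assumptions}

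We always assume the following.
\begin{enumerate}[({A}1)]
\item In the Dirichlet case $\Omega$ is an arbitrary bounded open set. In the Neumann case $\Omega$ is a Lipschitz domain and $W_0(y)/\abs y\to\infty$ as $\abs y\to\infty$.
\item $R_1\colon\R^m\to[0,\infty)$ is convex, positively $1$-homogeneous, and positive away from $0$.
\item $W_0\in\Crm^{1,1}_\loc(\R^m;[0,\infty))$, and $W_0+\frac\mu2\abs{\cdot}^2$ is convex for some $\mu>0$.
\item $f\colon[0,T]\to\Lrm^\infty$ is Lipschitz with constant $L$.
\item $u_0\in V$ and $\Wcal(u_0)<\infty$.
\end{enumerate}
These conditions follow from those of~\cite{RSV}. For uniqueness we need one more.
\begin{enumerate}[({A}1),resume]
\item $R_1(y)=\sum_i(\alpha_iy_i^++\beta_iy_i^-)$ with $\alpha_i,\beta_i>0$, and for all $y,w\in\R^m$ and all $i$,
\[
 \partial_iW_0(y+w)-\partial_iW_0(y)\ge-\mu\sum\nolimits_j w_j^+\qquad\text{whenever } w_i\ge0 .
\]
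\end{enumerate}
\emph{If $m=1$, then} (A6) \emph{follows from} (A2) \emph{and} (A3). For $m\ge2$ its second part holds if $-\mu\le\partial_i\partial_jW_0\le0$ for $i\ne j$. Inequalities between vectors are meant componentwise, and $f+c$ stands for $f+(c,\dots,c)$.

\subsection{Main results}

\begin{theorem}\label{thm:ex}
Assume \textup{(A1)--(A5)}. For every $\lambda\in(0,1]$ there is a strong solution of~\eqref{eq:visc}. Every strong solution satisfies, with $C$ independent of $\lambda$,
\begin{equation}\label{eq:length}
 \int_{2\lambda}^T\norm{\dot u_\lambda(t)}_X\dd t+\sup_{t\ge2\lambda}\bigl(\norm{u_\lambda(t)}_\infty+\norm{\Delta u_\lambda(t)}_\infty\bigr)\le C .
\end{equation}
Every sequence $\lambda_j\downarrow0$ has a subsequence for which there is a two-speed solution $(\ts,U,\rho)$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item For every $\eps>0$, on $[\eps,S]$ the curve $U$ is Lipschitz in $X$ and $\Delta U$ is bounded in $\Lrm^\infty$. If $u_0$ is stable, then $\rho(0)=0$ and $\eps=0$ is allowed; otherwise $\rho(0)>0$. The state $U(s)$ is stable whenever $\rho(s)=0$, and $u\in\BV([0,T];X)$.
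\item No transient is constant. If $a<b$ and $\rho(a)=\rho(b)=0$, then
\begin{equation}\label{eq:arclength}
 b-a=\ts(b)-\ts(a)+\int_a^b\Rcal_1(U')\dd s .
\end{equation}
\item There are increasing maps $\ts_j\to\ts$ with $u_{\lambda_j}\circ\ts_j\to U$ in $\Crm([\eps,S];X)$, for $\eps$ as in \textup{(i)}. Moreover, $u_{\lambda_j}(t)\to u(t)$ in $X$ at every continuity point $t\in(0,T)$ of $u$.
\item For every transient $z^i$ there are $\tau_j\to t_i$ such that $u_{\lambda_j}(\tau_j+\lambda_j\theta)\to z^i(\theta)$ in $\Crm(J;X)$ and in $\Wrm^{1,2}(J;V)$, for every compact interval $J$ in the interior of the domain of $z^i$.
\item Weakly* as measures on $[0,T)$,
\[
 \Rcal_1(\dot u_{\lambda_j})\dd t\to\ts_\#\bigl(\Rcal_1(U')\dd s\bigr),\qquad
 \lambda_j\norm{\dot u_{\lambda_j}}_2^2\dd t\to\sum_i\Bigl(\int\norm{\pth z^i}_2^2\dd\theta\Bigr)\delta_{t_i}.
\]
\end{enumerate}
\end{theorem}

Collapsing each transient to a point gives the slow time scale of~\cite[Theorem~2.2]{RSV}.

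\begin{corollary}\label{cor:slow}
There are a non-decreasing Lipschitz map $\phi$ of $[0,T]$ onto itself, a right-continuous $\tilde u\in\BV([0,T];X)$, and times $s_i$ with $\phi(s_i)=t_i$ such that the following holds with $\tilde f:=f\circ\phi$. Every state $\tilde u(s)$ is stable at time $\phi(s)$. There is a map $\tilde u'$ with $\norm{\tilde u'}_X\le C$ and
\[
 \partial R_1(\tilde u')+A\tilde u\ni\tilde f\qquad\text{a.e.},
\]
and for $0\le a<b\le T$,
\begin{align*}
 \tilde u(b)-\tilde u(a)&=\int_a^b\tilde u'\dd s+\sum_{s_i\in(a,b]}\bigl(z^i(\infty)-z^i(-\infty)\bigr),\\
 \Ecal(\phi(a),\tilde u(a))-\Ecal(\phi(b),\tilde u(b))&=\int_a^b\Rcal_1(\tilde u')+\dpr{\tilde f',\tilde u}\dd s+\sum_{s_i\in(a,b]}\Diss(z^i).
\end{align*}
Also, $\Ecal(0,u_0)-\Ecal(0,\tilde u(0))=\sum_{s_i=0}\Diss(z^i)$. Finally, $\Delta\tilde u$ is bounded in $\Lrm^\infty$. In the Dirichlet case with $\partial\Omega\in\Crm^{1,1}$, $\tilde u$ is therefore bounded in $\Wrm^{2,r}$ for every $r<\infty$.
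\end{corollary}

In particular, $\tilde u$ has no Cantor part and its jumps consist of transients only. Our second theorem identifies the limit.

\begin{theorem}\label{thm:uniq}
Assume \textup{(A1)--(A6)}. For $c\in\R$, the strong solution $u_\lambda^c$ of~\eqref{eq:visc} with loading $f+c$ is unique. For each $c$, let $u^c$ be the evolution associated with an arbitrary parametrized solution with loading $f+c$.
\begin{enumerate}[\upshape(i)]
\item For every $N>0$ there are $C,\lambda_0>0$ such that for $\abs c\le N$ and $\lambda\le\lambda_0$,
\begin{equation}\label{eq:sandwich}
 u^{c-C\sqrt\lambda}(t)\le u^c_\lambda(t)\le u^{c+C\sqrt\lambda}(t)\qquad\text{for all } t\in[C\sqrt\lambda,T).
\end{equation}
\item There is a countable set $\mathcal N\subset\R$ such that for $c\notin\mathcal N$ all parametrized solutions give the same $u^c$ on $[0,T)$, and
\[
 \lim_{\lambda\downarrow0}\norm{u^c_\lambda(t)-u^c(t)}_X=0
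\]
at every continuity point $t\in(0,T)$ of $u^c$.
\item For almost every $c$ we have $\norm{u_\lambda^c-u^c}_{\Lrm^1((0,T)\times\Omega)}=\mathrm O(\sqrt\lambda)$. Moreover,
\[
 \int_{-N}^N\norm{u_\lambda^c-u^c}_{\Lrm^1((0,T)\times\Omega)}\dd c\le C_N\sqrt\lambda\qquad\text{for }\lambda\in(0,1].
\]
\end{enumerate}
\end{theorem}

The uniqueness statement concerns the evolution $u^c$. We do not claim that the path taken inside a jump is unique.

\subsection{Examples}

The examples show that Theorem~\ref{thm:uniq} is optimal. They use the uniform bounds of Theorem~\ref{thm:ex}, the comparison principle of Lemma~\ref{lem:parab}, and the compactness in $X$ of the sets
\[
 \Bcal_N:=\{u\in V:\norm u_\infty+\norm{\Delta u}_\infty\le N\},
\]
see Lemma~\ref{lem:facts}. In the first three examples we take Dirichlet conditions on any connected $\Omega$, $m=1$ and $R_1=\abs{\cdot}$. Let $\nu$ be the first eigenvalue of $-\Delta$ and $\psi_\Omega>0$ the eigenfunction with integral $1$. With $\kappa\in\{0,1\}$ and a large constant $C_0$, let
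\[
 W_0(y):=C_0-\tfrac\nu2y^2-\tfrac\kappa3y^3+\bigl((\abs y-1)^+\bigr)^4 .
\]
Thus $Au=-\Delta u-\nu u-\kappa u^2$ if $\abs u\le1$.

\begin{example}[Prescribed exceptional shifts]\label{ex:countable}
Let $\kappa=0$ and $u_0=0$, and let $\{c_n\}\subset(0,1)$ be any countable set. Let $f=f(t)$ be the generalized inverse of $y\mapsto y+\sum_n2^{-n}\mathbf 1_{\{y>1-c_n\}}$, $y\in[0,1]$. It is $1$-Lipschitz and non-decreasing, and $f+c_n=1$ on an interval $[a_n,b_n]$ of positive length. For every small $\eps\ge0$, the map $\eps(t-a_n)^+\psi_\Omega$ solves~\eqref{eq:param} on $[0,b_n]$ with $\rho=0$ and loading $f+c_n$. Theorem~\ref{thm:ex} continues it up to time $T$. Hence uniqueness fails for every $c_n$.
\end{example}

\begin{example}[The rate is optimal]\label{ex:rate}
Let $\kappa=0$, $u_0=0$, $f(t)=t$ and $T=2$. Fix $c\in(0,1)$, put $t_0:=1-c$, and take $u^c$ from Theorem~\ref{thm:ex}. If a stable state at time $t$ satisfies $\abs u\le1$, then testing $t+c-Au\le1$ with $\psi_\Omega$ gives $t\le t_0$. So $\norm{u^c(t)}_\infty>1$ for $t>t_0$. By compactness of $\Bcal_N$ there is $\eta>0$ with $\norm{u^c(t)}_1\ge2\eta$ for these $t$.

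On the other hand $\Wcal\ge\Wcal(0)$, so testing~\eqref{eq:visc} with $\dot u^c_\lambda$ gives
\[
 \lambda\int_0^t\norm{\dot u^c_\lambda}_2^2\dd\tau\le\int_0^t(\tau-t_0)^+\norm{\dot u^c_\lambda}_1\dd\tau .
\]
Hence $\norm{u^c_\lambda(t)}_1\le C(t-t_0)^2/\lambda\le\eta$ for $0\le t-t_0\le\sqrt{\eta\lambda/C}$. So for every $c\in(0,1)$ the error in $\Lrm^1((0,T)\times\Omega)$ is at least a positive multiple of $\sqrt\lambda$.
\end{example}

\begin{example}[The viscous solutions need not converge]\label{ex:div}
Let $\kappa=1$. We steer the limit evolution down to the state $0$ and then make this state marginally unstable upwards. The viscous lag decides whether the solution escapes.

Take a ball $B\Subset\Omega$ with first eigenvalue $\nu_B\ge\nu+3$ and eigenfunction $\psi_B\ge0$ of maximum $1$, extended by zero. Then $\zeta:=\psi_B^2\in\Crm^{1,1}$ satisfies $\Delta\zeta\ge-k\zeta$ with $k:=2\nu_B$. Choose $a_0\in(0,1]$ with $\abs{A(b\zeta)}\le1$ for $0\le b\le a_0$. Let $\eps_n:=2^{-n^2}$ and define $a\colon[0,1]\to[0,a_0]$ by $a(1)=0$, $\dot a(t)=-a_0$ if $1-t\in\bigcup_{n\ge1}[\eps_n/2,\eps_n]$, and $\dot a(t)=0$ otherwise. Set $u_0:=a(0)\zeta$ and
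\[
 f:=-1+A(a\zeta)\ \text{ on }[0,1],\qquad f:=2t-3\ \text{ on }[1,2],\qquad f:=1\ \text{ for }t\ge2 .
\]
Put $I_p(\lambda):=\int_0^1\ee^{-p(1-t)/\lambda}\abs{\dot a(t)}\dd t$. For $\lambda_n:=\sqrt{\eps_n\eps_{n+1}}$ and $\lambda_n':=\eps_n$ we have
\[
 I_1(\lambda_n)\le\eps_{n+1}+\lambda_n\ee^{-\eps_n/(2\lambda_n)}=\mathrm o(\lambda_n),\qquad I_k(\lambda_n')\ge\tfrac12a_0\ee^{-k}\lambda_n' .
\]

\proofstep{Lower bound.} Extend $a$ by $0$. Let $b(0)=a(0)$, let $\lambda\dot b=-k(b-a)$ on $[0,1+\lambda]$, and let $b$ be constant afterwards. Then $a\le b\le a_0$ and $b(1)=I_k(\lambda)\le\lambda/k$. We have $f-A(b\zeta)\ge-1-k(b-a)\zeta$ on $[0,1+\lambda]$, and $f-A(b\zeta)\ge-1+2\lambda-kb\ge-1$ later. So $b\zeta$ is a subsolution, and $u_\lambda\ge b\zeta$. In particular, $u_\lambda(t)\ge\ee^{-k}I_k(\lambda)\zeta$ for $t\ge1$.

\proofstep{Upper bound.} On $[0,1]$ the constant curve $u_0$ is a supersolution. So $w:=u_\lambda-a\zeta$ satisfies $0\le w\le u_0$ and vanishes outside $B$. Since $Q(\xi)\le\xi+1$,
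\[
 \lambda\dot w\le\Delta w+(\nu+2)w+\lambda\abs{\dot a}\psi_B\qquad\text{in }(0,1)\times B .
\]
The linear maximum principle gives $u_\lambda(1)\le I_1(\lambda)\psi_B\le CI_1(\lambda)\psi_\Omega$. For $t\ge1$ we have $f\le1$. So $q(t)\psi_\Omega$ is a supersolution if $\lambda\dot q=\norm{\psi_\Omega}_\infty q^2$, as long as $q\psi_\Omega\le1$. For $\lambda=\lambda_n$ we can take $q(1)=\mathrm o(\lambda_n)$. Hence $u_{\lambda_n}\to0$ uniformly on $[1,T]\times\Omega$, for every $T$.

\proofstep{Escape.} For $t\ge2$ all $u_\lambda(t)$ are non-negative and lie in a fixed $\Bcal_N$. By compactness there is $y_0>0$ such that $y:=\dpr{u_\lambda,\psi_\Omega}\le y_0$ implies $u_\lambda\le1$. Using $Q(\xi)\ge\xi-1$ and Jensen's inequality, we get $\lambda\dot y\ge y^2$ whenever $y\le y_0$. For $\lambda=\lambda_n'$ the lower bound gives $y(2)\ge\lambda/C$, so $y(t)\ge y_0$ for all $t\ge2+C$. With $T:=3+C$, the family $u_\lambda$ therefore does not converge in $\Lrm^1((0,T)\times\Omega)$.
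\end{example}

The last example shows that (A6) cannot be dropped.

\begin{example}[Generic non-convergence for systems]\label{ex:node}
We take Neumann conditions, $m=2$ and spatially constant data. We consider spatially constant solutions, so that the problem is an ODE. Let $R_1$ be the support function of $K=\{\abs{\sigma_1}+\sigma_2^2/2\le1\}$, and
\[
 W_0(u):=C_0+u_1u_2+\tfrac38u_1^3+\bigl((\abs u-1)^+\bigr)^4 .
\]
We use the time interval $[-2\eta,\eta]$ with $\eta=1/100$, the initial value $u_0=(-7\eta,-28\eta^2)$, and the reference loading $f^0(t)=(1-\frac{39}8t^2,-t)$. We claim that $f^0$ has an open neighborhood $\Ocal$ in $\Crm^2([-2\eta,\eta];\R^2)$ such that
\begin{enumerate}[(a)]
\item for every $f\in\Ocal$ there is a continuum of Lipschitz solutions with $\rho=0$;
\item for all $f$ in a residual subset of $\Ocal$, $u_\lambda$ does not converge in $\Lrm^1(-2\eta,\eta)$.
\end{enumerate}

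\proofstep{Proof of} (a). Write $y=u_1$, $\sigma=f-\DD W_0(u)=(f_1-u_2-\frac98y^2,\,f_2-y)$ and $r=\sigma_1+\sigma_2^2/2-1$. All curves below have $\abs u<1$ and $\sigma_1>0$. Where $r=0$, the outer normal of $K$ at $\sigma$ is $(1,\sigma_2)$. If $\dot u=\dot y\,(1,\sigma_2)$, then
\[
 \dot r=a-h\dot y,\qquad a(t,y):=\dot f_1+(f_2-y)\dot f_2,\qquad h(t,y):=2f_2+y/4 .
\]
So an increasing Lipschitz solution of $\dot y=a/h$ that starts with $r=0$ yields a solution of~\eqref{eq:param} with $\rho=0$.

For $f^0$ we have $a=y-\frac{35}4t$ and $h=\frac14y-2t$, and $r(t,u_0)$ increases through $0$ transversally at $t=-\eta$. For $f\in\Ocal$, the state $u_0$ is thus stable up to a time $t_e$ close to $-\eta$, at which $r=0$. The functions $a,h$ are $\Crm^1$-close to these linear ones, so they have a common zero $(t_*,y_*)$ near the origin. Put $\tau=t-t_*$ and $y=y_*+p\tau$. For $6\le p\le\frac{15}2$, the quotients $a/\tau$ and $h/\tau$ are uniformly close to $p-\frac{35}4$ and $\frac14(p-8)$. So $a/h$ is positive and bounded there, and the ODE reads
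\begin{equation}\label{eq:p}
 \tau\dot p=\frac ah-p,\qquad\text{with right-hand side uniformly close to }\ \frac{(p-5)(p-7)}{8-p}.
\end{equation}
This is negative at $p=6$ and positive at $p=\frac{15}2$. Hence $[6,\frac{15}2]$ is invariant when $\abs\tau$ decreases, on either side of $\tau=0$. The solution starting at $(t_e,-7\eta)$ therefore reaches $(t_*,y_*)$. So does, backwards in time, the solution with any final value $y(\eta)\in[\frac{13}2\eta,7\eta]$. Gluing them proves~(a).

\proofstep{Proof of} (b). Let $y^1,y^2$ be the solutions with final values $\frac{13}2\eta$ and $7\eta$. They do not meet for $t>t_*$. Put $\Gamma(y):=\int_{\eta/2}^\eta y\dd t$. After shrinking $\Ocal$, there are open intervals $J_1,J_2$ with disjoint closures such that $\Gamma(y^k)\in J_k$ for all $f\in\Ocal$. Let $y_\lambda$ be the first component of $u_\lambda$. The sets
\[
 \{f\in\Ocal:\Gamma(y_\lambda)\in J_k\text{ for some }\lambda<1/n\},\qquad k=1,2,\quad n\in\mathbb N,
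\]
are open by continuous dependence for ODEs. It suffices to show that they are dense. So let $f\in\Ocal$ be smooth and let $u$ be the solution with $y=y^k$.

We first make $u$ smooth at $t_*$. The right-hand side of~\eqref{eq:p} is smooth in $(\tau,p)$. At $\tau=0$ it is a quotient whose numerator is a quadratic polynomial close to $(p-5)(p-7)$. So it has exactly one zero $p_+$ in $[6,\frac{15}2]$, and there it changes sign from negative to positive. It follows that $p\to p_+$, $\dot y\to p_+$ and $\tau\ddot y\to0$ as $\tau\to0$. Let $\ell:=y_*+p_+\tau$, let $\chi$ be smooth with $\chi=0$ near $0$ and $\chi=1$ outside $(-1,1)$, and put $\tilde y:=\ell+\chi(\tau/\eps)(y-\ell)$. As $\eps\to0$, we have $\tilde y\to y$ in $\Crm^1$ and $h(t,\tilde y)\ddot{\tilde y}\to h(t,y)\ddot y$ uniformly on $(t_e,\eta]$. Keep $f_2$, and for $t>t_e$ replace $\dot f_1$ by $h(t,\tilde y)\dot{\tilde y}-(f_2-\tilde y)\dot f_2$. This is a smooth and $\Crm^2$-small change of $f$, after which $\tilde y$ yields a solution. We may thus assume that $u$ is smooth on $(t_e,\eta]$.

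Fix $t_e<t_1<t_2<t_*-\eps$. The viscous solution rests until $t_e$. Afterwards $\dot u_\lambda=\gamma\,(1,q)$, where
\[
 \lambda\gamma\,(1,q)+(1-q^2/2,\,q)=f-\DD W_0(u_\lambda).
\]
The second component gives $q=(f_2-y_\lambda)/(1+\lambda\gamma)$. Differentiating the first one, we get
\[
 \dot y_\lambda=\gamma,\qquad\lambda\dot\gamma=G(t,y_\lambda,\gamma,\lambda),\qquad\gamma(t_e)=0,\qquad G(t,y,\gamma,0)=\frac{a-h\gamma}{1+(f_2-y)^2},
\]
with $G$ smooth. On $[t_e,t_2]$ we have $a,h>0$ along $y$, so the root $\gamma=a/h$ is positive and globally attracting. By Tikhonov's theorem~\cite[Chapter~8]{Verhulst}, $\gamma$ stays non-negative and bounded and $y_\lambda\to y$ uniformly on $[t_e,t_2]$. Then also $u_\lambda\to u$ there. If $\gamma,\dots,\gamma^{(l-1)}$ are bounded on an interval, then $\gamma^{(l)}$ is bounded at some point of any initial subinterval, by the mean value theorem. It remains bounded because $\lambda\gamma^{(l+1)}=\partial_\gamma G\,\gamma^{(l)}+\mathrm O(1)$ with $\partial_\gamma G\le-1/C$. By induction, $u_\lambda\to u$ in $\Crm^3([t_1,t_2])$.

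Use a fixed cut-off supported in $(t_1,t_2)$ to pass from $u_\lambda$ to $u$, and call the resulting curve $\hat u$. Put $\hat f:=f$ for $t\le t_1$ and $\hat f:=\lambda\dot{\hat u}+\DD R_1(\dot{\hat u})+\DD W_0(\hat u)$ for $t\ge t_1$. Since $R_1(v)=v_1+v_2^2/(2v_1)$ near the values of $\dot u$, we have $\hat f\to f$ in $\Crm^2$ as $\lambda\to0$. The curve $\hat u$ is the viscous solution for $\hat f$, and it equals $u$ on $[\eta/2,\eta]$. This proves the density, and~(b) follows.
\end{example}

\section{Rate-dependent evolution}\label{sc:visc}

For $\lambda\in[0,1]$ we study regular solutions on $[0,\infty)$ of
\begin{equation}\label{eq:fast}
 \pth z+\partial R_1(\pth z)+Az\ni g(\theta):=f(\lambda\theta),\qquad z(0)=u_0 .
\end{equation}
For $\lambda>0$ this is~\eqref{eq:visc} with $z(\theta)=u_\lambda(\lambda\theta)$. We write $v:=\pth z$ and $\sigma:=g-Az-v\in\partial R_1(v)$. Constants are independent of $\lambda$. They are also uniform when $f$ is replaced by $f+c$ with $c$ bounded.

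\subsection{Preliminaries and existence}

We use that the heat semigroup $\ee^{\theta\Delta}$ preserves positivity, is a contraction on $\Lrm^\infty$, and maps $\Lrm^1$ to $\Lrm^\infty$ with norm at most $C\theta^{-d/2}$ for $\theta\le1$. See~\cite[Chapter~2]{Davies}.

\begin{lemma}\label{lem:facts}
\begin{enumerate}[\upshape(a)]
\item For $\eps>0$ and $u\in V$, $\norm u_2^2\le\eps\norm{\nabla u}_2^2+C_\eps\norm u_1^2$ and $\norm u_1\le\eps\Wcal(u)+C_\eps$.
\item The sets $\Bcal_N$ are compact in $X$.
\item If $u_j\to u$ and $Au_j\rightharpoonup\xi$ in $\Lrm^2$, then $u\in\Dcal$ and $Au=\xi$. The same holds in $\Lrm^2(a,b;\Lrm^2)$.
\item If $u$ is regular on $[a,b]$, then $\Delta u\in\Lrm^2(a,b;\Lrm^2)$, and $\Wcal(u)$ and $\frac12\norm{\nabla u}_2^2$ are absolutely continuous with derivatives $\dpr{Au,u'}$ and $\dpr{-\Delta u,u'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) follows from the compactness of $V\subset\Lrm^2$, and from Poincar\'e's inequality or~(A1). For~(b), write $w=\ee^{\theta\Delta}w-\int_0^\theta\ee^{\tau\Delta}\Delta w\dd\tau$ to get
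\[
 \norm w_\infty\le C\theta^{-d/2}\norm w_1+\theta\norm{\Delta w}_\infty,\qquad\text{and note that}\quad\norm{\nabla w}_2^2\le\norm w_1\norm{\Delta w}_\infty .
\]
So $\Bcal_N$ is bounded in $V$, and on $\Bcal_N$ convergence in $\Lrm^1$ implies convergence in $X$.

The map $B(y):=\DD W_0(y)-\DD W_0(0)+\mu y$ is monotone and $B(0)=0$. Its resolvents are contractions of $\R^m$ fixing $0$, so they do not increase the Dirichlet energy. By~\cite[Proposition~2.17]{Brezis}, $-\Delta+B$ is maximal monotone on $\Dcal$ and $\norm{B(u)}_2\le\norm{-\Delta u+B(u)}_2$. Hence $A+\mu$ is the subdifferential in $\Lrm^2$ of the convex functional $\Phi:=\Wcal+\frac\mu2\norm{\cdot}_2^2$. Now~(c) is the demiclosedness of subdifferentials, and~(d) is the chain rule~\cite[Lemme~3.3]{Brezis}.
\end{proof}

\begin{lemma}\label{lem:exist}
Problem~\eqref{eq:fast} has a regular solution.
\end{lemma}

\begin{proof}
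We follow the standard argument for doubly nonlinear equations~\cite{CV}. Fix a step $h>0$ and $z_0:=u_0$. Let $z_k$ minimize the convex functional
\[
 z\mapsto\tfrac1{2h}\norm{z-z_{k-1}}_2^2+\Rcal_1(z-z_{k-1})+\Phi(z)-\dpr{g(kh)+\mu z_{k-1},z}.
\]
With $v_k:=(z_k-z_{k-1})/h$ we get $v_k+\sigma_k+\partial\Phi(z_k)=g(kh)+\mu z_{k-1}$ for some $\sigma_k\in\partial R_1(v_k)$. Hence
\begin{equation}\label{eq:discrete}
 h\norm{v_k}_2^2+h\Rcal_1(v_k)+\Phi(z_k)-\Phi(z_{k-1})\le h\dpr{g(kh)+\mu z_{k-1},v_k}.
\end{equation}
By Gronwall's lemma, on each $[0,\Theta]$ the interpolants are bounded in $\Wrm^{1,2}(\Lrm^2)\cap\Lrm^\infty(V)$. By the equation, $\partial\Phi(z_k)$ is bounded in $\Lrm^2(\Lrm^2)$. A subsequence converges locally uniformly in $\Lrm^2$ to a regular curve $z$, and $v+\sigma+Az=g$ with $\sigma\in K$. Summing~\eqref{eq:discrete}, taking the lower limit and using the chain rule, we find $\int_0^\Theta\Rcal_1(v)\le\int_0^\Theta\dpr{\sigma,v}$. Thus $\sigma\in\partial R_1(v)$.
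\end{proof}

\subsection{Uniform estimates}

The next lemma is a form of Kato's inequality.

\begin{lemma}\label{lem:kato}
Let $0<b-a\le1$, $\ell\ge0$ and $w\in\Wrm^{1,2}(a,b;\Lrm^2)\cap\Lrm^2(a,b;V)$. Suppose that
\[
 \dpr{\pth w,\psi}+\dpr{\nabla w,\nabla\psi}\le\int_\Omega(\mu\abs w+\ell)\abs\psi\dd x\qquad\text{for a.e.\ }\theta
\]
whenever $\psi\in\Lrm^2(a,b;V)$ is pointwise a non-negative multiple of $w$. Then
\[
 \norm{w(b)}_\infty\le C\bigl((b-a)^{-d/2}\norm{w(a)}_1+\ell\bigr).
\]
\end{lemma}

\begin{proof}
Let $a=0$ and $\eps>0$. The function $Y(\theta):=\ee^{\mu\theta}(\ee^{\theta\Delta}\abs{w(0)}+\ell\theta+\eps)$ satisfies $\pth Y-\Delta Y\ge\mu Y+\ell$. Put $q:=(\abs w-Y)^+$ and $\psi:=qw/\abs w$. This $\psi$ is admissible, and
\[
 \nabla w:\nabla\psi=\nabla\abs w\cdot\nabla q+\frac q{\abs w}\bigl(\abs{\nabla w}^2-\abs{\nabla\abs w}^2\bigr)\ge\nabla\abs w\cdot\nabla q .
\]
Subtracting the inequality for $Y$ tested with $q$, we get $\frac12\pth\norm q_2^2\le\mu\norm q_2^2$. Since $q(0)=0$, it follows that $\abs w\le Y$. Let $\eps\to0$.
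\end{proof}

\begin{proposition}\label{prop:est}
Every regular solution of~\eqref{eq:fast} satisfies
\begin{equation}\label{eq:energybound}
 \sup_{\theta\ge0}\Wcal(z(\theta))+\int_0^\infty\norm v_2^2+\Rcal_1(v)\dd\theta\le C .
\end{equation}
For $\eps\in(0,1]$ and $\theta\ge2\eps$ we have $\norm{z(\theta)}_\infty+\norm{\Delta z(\theta)}_\infty\le C_\eps$ and
\begin{equation}\label{eq:key}
 \norm{v(\theta)}_X+\norm{\pth v}_{\Lrm^2(\theta-\eps/4,\theta;\Lrm^2)}\le C_\eps\Bigl(\lambda+\int_{\theta-\eps}^\theta\Rcal_1(v)\dd\tau\Bigr).
\end{equation}
If $u_0$ is stable, these bounds hold with $\eps=1$ for all $\theta\ge0$, where $v:=0$ for $\theta<0$.
\end{proposition}

\begin{proof}
\textit{Step 1: Energy and boundedness.} The chain rule gives
\[
 \pth\Ecal(\lambda\theta,z)=-\norm v_2^2-\Rcal_1(v)-\dpr{\pth g,z}.
\]
Here $\abs{\pth g}\le\lambda L$, and $\pth g=0$ for $\lambda\theta>T$. Lemma~\ref{lem:facts}(a) and Gronwall's lemma yield~\eqref{eq:energybound}. By~(A3), $\DD W_0(y)\cdot y\ge-\mu\abs y^2-C\abs y$, and $g-\sigma$ is bounded. So Lemma~\ref{lem:kato} applies to $w=z$ and gives $\norm{z(\theta)}_\infty\le C_\eps$ for $\theta\ge\eps/2$. In this range $\DD W_0$ is thus Lipschitz on the values of $z$. Consequently $\omega:=\pth[\DD W_0(z)]$ exists and satisfies
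\[
 \abs\omega\le C_\eps\abs v,\qquad\omega\cdot v\ge-\mu\abs v^2 .
\]

\proofstep{Step 2: $v\in\Lrm^2_\loc(0,\infty;V)$.} We compare the energy balance with stability, as in~\cite[Lemma~3.4]{RSV}. Let $w_h(\theta):=(z(\theta)-z(\theta-h))/h$. By~(A3) and the chain rule,
\begin{align*}
 \frac{h^2}2\bigl(\norm{\nabla w_h}_2^2-\mu\norm{w_h}_2^2\bigr)
 &\le\Wcal(z(\theta))-\Wcal(z(\theta-h))-\dpr{Az(\theta-h),hw_h}\\
 &=\int_{\theta-h}^\theta\dpr{Az(\tau)-Az(\theta-h),v(\tau)}\dd\tau\\
 &\le\int_{\theta-h}^\theta\lambda Lh\norm{v(\tau)}_1+\tfrac12\norm{v(\theta-h)}_2^2-\tfrac12\norm{v(\tau)}_2^2\dd\tau .
\end{align*}
In the last step we used $Az=g-v-\sigma$ and $\sigma(\theta-h)\cdot v(\tau)\le R_1(v(\tau))=\sigma(\tau)\cdot v(\tau)$. Multiply by a non-negative $\eta\in\Crm^1_c(0,\infty)$ and integrate in $\theta$. Moving the time shifts onto $\eta$, we see that the right-hand side is $\mathrm O(h^2)$. So $w_h$ is bounded in $\Lrm^2_\loc(V)$. Hence $v\in\Lrm^2_\loc(V)$ and $w_h\to v$ in that space.

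\proofstep{Step 3: $v\in\Wrm^{1,2}_\loc(0,\infty;\Lrm^2)$.} Test the difference quotient of~\eqref{eq:fast} with $\pth w_h$. The friction term is non-negative by monotonicity of $\partial R_1$. Thus
\[
 \norm{\pth w_h}_2^2+\pth\norm{\nabla w_h}_2^2\le C_\eps\bigl(\norm{w_h}_2^2+\lambda^2\bigr).
\]
Integrate from $\tau$ to $\theta$, average over $\tau\in(\theta-\eps/2,\theta-\eps/4)$, and let $h\to0$. This gives
\begin{equation}\label{eq:second}
 \norm{\nabla v(\theta)}_2^2+\int_{\theta-\eps/4}^\theta\norm{\pth v}_2^2\dd\tau\le C_\eps\Bigl(\lambda^2+\int_{\theta-\eps/2}^\theta\norm v_2^2+\norm{\nabla v}_2^2\dd\tau\Bigr).
\end{equation}

\proofstep{Step 4: The differentiated equation.} Let $\psi\in\Lrm^2_\loc(V)$ be pointwise a non-negative multiple of $v$. Then $(\sigma(\theta)-\sigma(\theta\pm h))\cdot\psi(\theta)\ge0$. Testing the backward and the forward difference quotient of~\eqref{eq:fast} with $\psi$ therefore gives two opposite inequalities. In the limit $h\to0$ they yield
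\begin{equation}\label{eq:diff}
 \dpr{\pth v,\psi}+\dpr{\nabla v,\nabla\psi}=\dpr{\pth g-\omega,\psi}\qquad\text{for a.e.\ }\theta>0 .
\end{equation}
So Lemma~\ref{lem:kato} applies to $w=v$ with $\ell=\lambda L$.

\proofstep{Step 5: Conclusion.} Fix $\theta\ge2\eps$ and let $H$ be the bracket in~\eqref{eq:key}. Apply Lemma~\ref{lem:kato} and average over the initial time $a\in(\theta-\eps,\theta-\frac34\eps)$. Since $\norm v_1\le C\Rcal_1(v)$, we get $\norm v_\infty\le C_\eps H$ on $[\theta-\eps/2,\theta]$. Then~\eqref{eq:diff} with $\psi=v$ gives $\int_{\theta-\eps/2}^\theta\norm{\nabla v}_2^2\le C_\eps H^2$. Together with~\eqref{eq:second} this proves~\eqref{eq:key}. The bound on $\Delta z=v+\sigma+\DD W_0(z)-g$ follows.

If $u_0$ is stable, then extending $z$ by $u_0$ gives a regular solution on all of $\R$, to which the same proof applies.
\end{proof}

Integrating~\eqref{eq:key} and using~\eqref{eq:energybound}, we obtain
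\begin{equation}\label{eq:L1Linf}
 \int_2^\Theta\norm{v(\theta)}_X\dd\theta\le C(1+\lambda\Theta)\qquad\text{for all }\Theta\ge2 .
\end{equation}

\section{Construction of a two-speed solution}\label{sc:limit}

\subsection{A time scale adapted to the dissipation}

Let $z_\lambda(\theta):=u_\lambda(\lambda\theta)$ and $v_\lambda:=\pth z_\lambda$. Put $\kappa:=0$ if $u_0$ is stable and $\kappa:=1$ otherwise. Define
\[
 r_\lambda(\theta):=\lambda+\kappa\ee^{-\theta}+\frac12\int_0^\infty\ee^{-\abs{\theta-\tau}}\Rcal_1(v_\lambda(\tau))\dd\tau .
\]
Let $\theta_\lambda\colon[0,\infty)\to[0,\infty)$ be the inverse of $\theta\mapsto\int_0^\theta r_\lambda$, and set
\[
 \ts_\lambda:=\lambda\theta_\lambda,\qquad U_\lambda:=z_\lambda\circ\theta_\lambda=u_\lambda\circ\ts_\lambda,\qquad\rho_\lambda:=r_\lambda\circ\theta_\lambda .
\]

\begin{lemma}\label{lem:rescaled}
The functions $\ts_\lambda$ and $\rho_\lambda$ are $1$-Lipschitz, $\rho_\lambda\le C$, $s-C\le\ts_\lambda(s)\le s$, and
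\begin{equation}\label{eq:rescaled}
 \rho_\lambda U_\lambda'+\partial R_1(U_\lambda')+AU_\lambda\ni f(\ts_\lambda),\quad\rho_\lambda\ts_\lambda'=\lambda,\quad(\rho_\lambda\rho_\lambda')'=1-\ts_\lambda'-\Rcal_1(U_\lambda').
\end{equation}
The curves $U_\lambda$ are bounded in $\Wrm^{1,2}(0,S;\Lrm^2)$ for every $S$. For $s\ge\eps>0$,
\begin{equation}\label{eq:lip}
 \norm{U_\lambda'(s)}_X+\norm{U_\lambda(s)}_\infty+\norm{\Delta U_\lambda(s)}_\infty\le C_\eps .
\end{equation}
If $u_0$ is stable, then $\eps=0$ is allowed and $\rho_\lambda(0)\to0$. Otherwise $\rho_\lambda(0)\ge1$.
\end{lemma}

\begin{proof}
By the definition of $r_\lambda$ and~\eqref{eq:energybound},
\[
 \lambda\le r_\lambda\le C,\qquad\abs{\pth r_\lambda}\le r_\lambda,\qquad\pth^2r_\lambda=r_\lambda-\lambda-\Rcal_1(v_\lambda),\qquad\int_0^\infty(r_\lambda-\lambda)\dd\theta\le C .
\]
Since $\theta_\lambda'=1/\rho_\lambda$, the first sentence of the lemma follows. By~\eqref{eq:key}, $\norm{v_\lambda(\theta)}_X\le C_\eps r_\lambda(\theta)$ for $\theta\ge2\eps$. As $\rho_\lambda U_\lambda'=v_\lambda\circ\theta_\lambda$ and $\theta_\lambda(s)\ge s/C$, we get~\eqref{eq:lip}.

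If $u_0$ is not stable, then $r_\lambda\ge\ee^{-2}$ on $[0,2]$. The corresponding part of $\int\norm{U_\lambda'}_2^2\dd s$ equals $\int_0^2\norm{v_\lambda}_2^2/r_\lambda\dd\theta\le C$. If $u_0$ is stable, then~\eqref{eq:key} holds for all $\theta\ge0$, and Gronwall's lemma gives $\norm{v_\lambda(\theta)}_X\le C\lambda\ee^{C\theta}$. With~\eqref{eq:energybound} this yields $r_\lambda(0)\to0$.
\end{proof}

\subsection{Limit passage}

We now apply Lemma~\ref{lem:facts}(b) and the Arzel\`a--Ascoli theorem. Along a subsequence, which we do not relabel, $\ts_\lambda\to\ts$ and $\rho_\lambda\to\rho$ locally uniformly. Moreover, for all $0<\eps<S$, we have $U_\lambda\to U$ in $\Crm([0,S];\Lrm^2)$, in $\Crm([\eps,S];X)$, and weakly in $\Wrm^{1,2}(0,S;\Lrm^2)$. If $u_0$ is stable, $\eps=0$ is allowed.

\begin{proposition}\label{prop:limit}
The curve $U$ is regular, and $(\ts,U,\rho)$ satisfies~\eqref{eq:param} on $[0,\infty)$. For $0\le a<b$,
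\begin{equation}\label{eq:dissconv}
 \int_a^b\Rcal_1(U_\lambda')\dd s\to\int_a^b\Rcal_1(U')\dd s,\qquad\int_a^b\rho_\lambda\norm{U_\lambda'}_2^2\dd s\to\int_a^b\rho\norm{U'}_2^2\dd s .
\end{equation}
If $\rho(a)=0$, then $U(a)$ is stable. If $\rho(a)=\rho(b)=0$, then~\eqref{eq:arclength} holds.
\end{proposition}

\begin{proof}
From~\eqref{eq:rescaled} we get $\rho\,\ts'=0$, and $AU_\lambda$ is locally bounded in $\Lrm^2(\Lrm^2)$. By Lemma~\ref{lem:facts}(c), $U$ is regular and $\sigma:=f(\ts)-AU-\rho U'$ takes values in $K$. Also $\Wcal(U_\lambda(s))\to\Wcal(U(s))$ for every $s\ge0$. The chain rule, applied to $U_\lambda$ and to $U$, gives
\begin{align*}
 \int_a^b\rho_\lambda\norm{U_\lambda'}_2^2+\Rcal_1(U_\lambda')\dd s
 &=\int_a^b\dpr{f(\ts_\lambda),U_\lambda'}\dd s+\Wcal(U_\lambda(a))-\Wcal(U_\lambda(b))\\
 &\to\int_a^b\rho\norm{U'}_2^2+\dpr{\sigma,U'}\dd s .
\end{align*}
Both terms on the left are weakly lower semicontinuous, and $\sigma\cdot U'\le R_1(U')$. Hence $\sigma\cdot U'=R_1(U')$ almost everywhere, and~\eqref{eq:dissconv} holds.

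Let $\rho(a)=0$. Then~\eqref{eq:lip} holds near $a$, so $\norm{Q(f(\ts_\lambda)-AU_\lambda)}_2\le C\rho_\lambda$ there. Lemma~\ref{lem:facts}(c) shows that $U(a)$ is stable. Finally, integrate the last identity in~\eqref{eq:rescaled} over $[a,b]$. Since $\abs{\rho_\lambda\rho_\lambda'}\le\rho_\lambda$, the boundary terms tend to zero if $\rho(a)=\rho(b)=0$. This gives~\eqref{eq:arclength}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:ex} and Corollary~\ref{cor:slow}}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Existence is Lemma~\ref{lem:exist}. The bound~\eqref{eq:length} follows from Proposition~\ref{prop:est} and~\eqref{eq:L1Linf}.

Since $\ts(s)\to\infty$, we may put $S:=\max\ts^{-1}(T)$. The function $\ts$ is locally constant on $\{\rho>0\}$. So $\rho$ vanishes at $\max\ts^{-1}(t)$ for every $t$, and at $\min\ts^{-1}(t)$ for every $t>0$. In particular, the restriction of $(\ts,U,\rho)$ to $[0,S]$ is a two-speed solution. Part~(i) follows from Lemma~\ref{lem:rescaled} and Proposition~\ref{prop:limit}. So does~(ii): a transient on $\R$ is non-constant by~\eqref{eq:arclength}, and one on $[0,\infty)$ starts from an unstable state.

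For~(iii), take $\ts_j:=\ts_{\lambda_j}$ and let $\ts^{-1}(t)=[a,b]$ with $t\in(0,T)$. If $a<b$, then the energy drops by~\eqref{eq:balance} and~\eqref{eq:arclength}, so $u(t-)=U(a)\ne U(b)=u(t)$. At a continuity point we thus have $a=b$. Then $\ts_j^{-1}(t)\to a$, and $u_{\lambda_j}(t)\to U(a)$ in $X$. Part~(v) follows from~\eqref{eq:dissconv} by a change of variables.

For~(iv), let $s_*\in I_i$ correspond to $\theta=0$ and put $\tau_j:=\ts_j(s_*)$. Then $z_j(\theta):=u_{\lambda_j}(\tau_j+\lambda_j\theta)$ equals $U_{\lambda_j}(s)$ for $\theta=\int_{s_*}^s\rho_{\lambda_j}^{-1}$. These integrals converge locally uniformly in $I_i$, so $z_j\to z^i$ in $\Crm(J;X)$. By~\eqref{eq:key}, $v_j:=\pth z_j$ converges to $\pth z^i$ in $\Crm(J;\Lrm^2)$ and weakly in $\Lrm^2(J;V)$. Also $\omega_j:=\pth[\DD W_0(z_j)]$ converges weakly in $\Lrm^2(J;\Lrm^2)$ to $\pth[\DD W_0(z^i)]$. For a cut-off $\eta(\theta)\ge0$, equation~\eqref{eq:diff} gives
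\[
 \int\eta\norm{\nabla v_j}_2^2\dd\theta=\int\tfrac12\eta'\norm{v_j}_2^2-\eta\dpr{\omega_j,v_j}\dd\theta+\mathrm O(\lambda_j).
\]
The same identity, without the error term, holds for the solution $z^i$ of~\eqref{eq:transient}. So the norms converge, and the convergence in $\Lrm^2(J;V)$ is strong.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slow}]
Let $Z:=\{\rho=0\}$ and $\ell(s):=\abs{Z\cap[0,s]}$. Since $\ts'\le\mathbf 1_Z$, we have $\ell(S)\ge T$. Put $\beta(s):=\max\ell^{-1}(s)$, which lies in $Z$, and
\[
 \tilde u:=U\circ\beta,\qquad\tilde u':=U'\circ\beta,\qquad\phi:=\ts\circ\beta,\qquad\{s_i\}:=\ell(I_i).
\]
The map $\ell$ pushes Lebesgue measure on $Z$ forward to Lebesgue measure, and $\beta\circ\ell=\mathrm{id}$ almost everywhere on $Z$. So for integrable $F$,
\[
 \int_{\beta(a)}^{\beta(b)}F\dd s=\int_a^bF\circ\beta\dd s+\sum_{s_i\in(a,b]}\int_{I_i}F\dd s .
\]
Apply this to $\ts'$, to $U'$ and to~\eqref{eq:balance}, and note that $Z\cap[0,\beta(0)]$ is a null set. Together with Theorem~\ref{thm:ex}(i) this gives all assertions on $[0,\ell(S)]$, which we rescale linearly to $[0,T]$. The bound in $\Wrm^{2,r}$ is elliptic regularity.
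\end{proof}

\section{Comparison and uniqueness}\label{sc:comp}

In this section we assume (A6). Then $K=\prod_i[-\beta_i,\alpha_i]$, and $Q_i(\xi)=(\xi_i-\alpha_i)^+-(\xi_i+\beta_i)^-$ is a non-decreasing $1$-Lipschitz function of $\xi_i$.

\subsection{Running maxima}

The equation gives one-sided information only at points that move. We therefore work with running maxima.

\begin{lemma}\label{lem:max}
Let $w$ be scalar-valued with $w\in\Wrm^{1,2}(a,b;\Lrm^2)$, $\Delta w\in\Lrm^2(a,b;\Lrm^2)$ and $w(a)\le0$. Put $M(s,x):=\max_{a\le\tau\le s}w^+(\tau,x)$. Then $0\le M'\le\abs{w'}$, and almost everywhere on $\{M'>0\}$ we have $w=M$ and $w'=M'$. Moreover, $M(b)\in V$ and
\[
 \tfrac12\norm{\nabla M(b)}_2^2\le\int_a^b\dpr{-\Delta w,M'}\dd s .
\]
\end{lemma}

\begin{proof}
For almost every $x$ the function $w(\cdot,x)$ is absolutely continuous, and $M(\cdot,x)$ is locally constant where $M>w$. This gives the first assertions.

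Let $s_0:=a$ and let $s_1<\dots<s_n$ be the points of a grid of mesh $h$ in $(a,b)$. Let $G_h:=-\Delta w(s_k)$ on $(s_{k-1},s_k]$ and $G_h:=0$ on $(s_n,b)$. Averaging over translations of the grid, and using the continuity of translations in $\Lrm^2$, we can choose the grids so that $G_h\to-\Delta w$ in $\Lrm^2(a,b;\Lrm^2)$ as $h\to0$.

Put $M_0:=0$ and $M_k:=\max\{M_{k-1},w(s_k)\}\in V$. On the set where $M_k\ne M_{k-1}$ we have $\nabla M_k=\nabla w(s_k)$. Therefore
\[
 \tfrac12\norm{\nabla M_k}_2^2-\tfrac12\norm{\nabla M_{k-1}}_2^2\le\dpr{\nabla M_k,\nabla(M_k-M_{k-1})}=\dpr{-\Delta w(s_k),M_k-M_{k-1}}.
\]
Since $0\le M_k-M_{k-1}\le\int_{s_{k-1}}^{s_k}\abs{w'}$, the piecewise affine interpolants of the $M_k$, extended constantly up to $b$, are bounded in $\Wrm^{1,2}(a,b;\Lrm^2)$. They converge to $M$ pointwise, and hence weakly in that space. Sum over $k$ and let $h\to0$.
\end{proof}

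Let $w=u_1-u_2$ be a difference of regular curves with $w(a)\le0$, and let $M$ be its componentwise running maximum. On $\{M_i'>0\}$ we have $w_i\ge0$ and $w_j^+\le M_j$ for all $j$. So~(A6) gives $-\Delta w_i\le(Au_1-Au_2)_i+\mu\sum_jM_j$ there. Summing Lemma~\ref{lem:max} over the components, we obtain for $s\ge a$
\begin{equation}\label{eq:master}
 \tfrac12\norm{\nabla M(s)}_2^2\le\int_a^s\dpr{Au_1-Au_2,M'}\dd\tau+\tfrac{m\mu}2\norm{M(s)}_2^2 .
\end{equation}

\begin{lemma}\label{lem:parab}
Let $\lambda>0$ and $g_1\le g_2$. Let $u_1,u_2$ be regular on $[a,b]$ with
\[
 \lambda\dot u_1\le Q(g_1-Au_1),\qquad\lambda\dot u_2\ge Q(g_2-Au_2),\qquad u_1(a)\le u_2(a).
\]
Then $u_1\le u_2$ on $[a,b]$. In particular, \eqref{eq:visc} and~\eqref{eq:fast} have unique solutions.
\end{lemma}

\begin{proof}
On $\{M_i'>0\}$ we have $0<\lambda M_i'\le Q_i(g_1-Au_1)-Q_i(g_2-Au_2)$. Hence $\lambda M_i'\le(Au_2-Au_1)_i$ there. By~\eqref{eq:master},
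\[
 \lambda\int_a^s\norm{M'}_2^2\dd\tau\le\tfrac{m\mu}2\norm{M(s)}_2^2\le\tfrac{m\mu}2(s-a)\int_a^s\norm{M'}_2^2\dd\tau .
\]
So $M(s)=0$ for $s-a<2\lambda/(m\mu)$, and we iterate.
\end{proof}

\subsection{Barriers}

A \emph{path} for the loading $f+c$ is a pair $(\ts,U)$, with $\ts$ continuous and non-decreasing and $U$ regular, such that $\xi:=f(\ts)+c-AU$ satisfies
\[
 \xi_i\ge\alpha_i\ \text{ a.e.\ on }\{U_i'>0\},\qquad\xi_i\le-\beta_i\ \text{ a.e.\ on }\{U_i'<0\}.
\]
Parametrized solutions are paths, and so is $\theta\mapsto(\lambda\theta,z(\theta))$ for a solution $z$ of~\eqref{eq:fast}. A parameter $s$ is \emph{$\delta$-stable} if $U(s)\in\Dcal$ and $-\beta_i-\delta\le\xi_i(s)\le\alpha_i+\delta$ for all $i$.

\begin{lemma}\label{lem:barrier}
Let $(\ts,U)$ be a path on $[a,b]$, and let $y\in\Dcal$ and $\eps>0$.
\begin{enumerate}[\upshape(a)]
\item If $U(a)\le y$ and $(f(\ts)+c-Ay)_i\le\alpha_i-\eps$ on $[a,b]$ for all $i$, then $U(b)\le y$.
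\item If $U(a)\ge y$ and $(f(\ts)+c-Ay)_i\ge-\beta_i+\eps$ on $[a,b]$ for all $i$, then $U(b)\ge y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), take $u_1=U$ and $u_2=y$ in~\eqref{eq:master}. On $\{M_i'>0\}$ we have $U_i'>0$, and hence $(AU-Ay)_i\le-\eps$. With Lemma~\ref{lem:facts}(a),
\[
 \tfrac12\norm{\nabla M(s)}_2^2+\eps\norm{M(s)}_1\le\tfrac{m\mu}2\norm{M(s)}_2^2\le\tfrac12\norm{\nabla M(s)}_2^2+C\norm{M(s)}_1^2 .
\]
So the continuous function $\norm{M(s)}_1$, which vanishes at $a$, takes no value in $(0,\eps/C)$. Hence $M=0$. For~(b), take $u_1=y$ and $u_2=U$.
\end{proof}

In the next lemma two paths act as barriers for each other.

\begin{lemma}\label{lem:step}
Let $\delta>0$ and $c_2-c_1>(1+2L)\delta$. For $k=1,2$ let $(\ts_k,U_k)$ be a path for $f+c_k$ on $[a_k,b_k]$. Suppose that all values of $\ts_1$ and $\ts_2$ lie in one interval of length $2\delta$. Suppose also that $a_1$, $a_2$ and at least one of $b_1,b_2$ are $\delta$-stable. Then $U_1(a_1)\le U_2(a_2)$ implies $U_1(b_1)\le U_2(b_2)$.
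\end{lemma}

\begin{proof}
Let $\eps:=c_2-c_1-(1+2L)\delta$. Every $\delta$-stable state of the first path satisfies the inequality required of $y$ in Lemma~\ref{lem:barrier}(b) for the second path. Likewise, every $\delta$-stable state of the second path satisfies the one in Lemma~\ref{lem:barrier}(a) for the first.

If $b_2$ is $\delta$-stable, use first $y=U_1(a_1)$ to get $U_1(a_1)\le U_2(b_2)$. Then use $y=U_2(b_2)$ to get $U_1(b_1)\le U_2(b_2)$. If $b_1$ is $\delta$-stable, use first $y=U_2(a_2)$ and then $y=U_1(b_1)$.
\end{proof}

\subsection{Comparison across viscosities}

For $\lambda\in[0,1]$ let $z^c_\lambda$ be the solution of~\eqref{eq:fast} with loading $f+c$.

\begin{lemma}\label{lem:start}
Let $(\ts,U,\rho)$ be a parametrized solution with loading $f+c$. Then $u(t)$ is stable for every $t<T$. Moreover, every state $z^c_0(\theta)$, $\theta\ge0$, is attained by $U$ on $\ts^{-1}(0)$.
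\end{lemma}

\begin{proof}
By Lemma~\ref{lem:facts}(c), the set of $s$ for which $U(s)$ is stable at time $\ts(s)$ is closed. It contains almost every $s$ with $\ts'(s)>0$. This proves the first claim.

Let $s_0$ be the smallest element of this set, so that $\ts(s_0)=0$. If $s_0=0$, then $z^c_0\equiv u_0$ by uniqueness. Let $s_0>0$. Again by Lemma~\ref{lem:facts}(c), the function
\[
 \rho\norm{U'}_2=\norm{Q(f(0)+c-AU)}_2
\]
is essentially bounded away from zero on compact subsets of $[0,s_0)$. So $\theta(s):=\int_0^s\rho^{-1}$ is finite for $s<s_0$, and in this variable $U$ is a regular solution of the frozen problem. By uniqueness, $U(s)=z^c_0(\theta(s))$ on $[0,s_0)$. If $\theta(s)\to\infty$ as $s\uparrow s_0$, we are done. Otherwise $z_0^c$ reaches the stable state $U(s_0)$ in finite time and stays there.
\end{proof}

In the next statement, $u^c_0$ denotes the evolution $u^c$ of an arbitrary parametrized solution.

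\begin{proposition}\label{prop:comp}
For every $N>0$ there is $C$ with the following property. Let $\abs{c_1},\abs{c_2}\le N$ and $\lambda_1,\lambda_2\in[0,1]$ with $\lambda_1\lambda_2=0$, and put $\lambda:=\lambda_1+\lambda_2$. If $c_2-c_1>C\sqrt\lambda$, then
\[
 u^{c_1}_{\lambda_1}(t)\le u^{c_2}_{\lambda_2}(t)\qquad\text{for all } t\in(C\sqrt\lambda,T).
\]
\end{proposition}

\begin{proof}
For $k=1,2$ let $z_k:=z^{c_k}_{\lambda_k}$. Let $(\ts_k,U_k)$ be the path $(\lambda_k\theta,z_k(\theta))$ if $\lambda_k>0$, and the given parametrized solution if $\lambda_k=0$. By~\eqref{eq:L1Linf} and Chebyshev's inequality there is $C_1=C_1(N)$ such that for all $\delta>0$,
\begin{equation}\label{eq:bad}
 \bigl|\{\theta\ge2:\ \lambda_k\theta\le T+1,\ \theta\text{ is not $\delta$-stable for }z_k\}\bigr|\le C_1/\delta .
\end{equation}
Let $\delta\in(0,1]$ satisfy
\begin{equation}\label{eq:delta}
 \delta^2\ge(3+2C_1)\lambda,\qquad c_2-c_1>(1+2L)\delta .
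\end{equation}
We show that the assertion holds for all $t\in[\delta,T)$. Put $\Theta:=3+2C_1/\delta$, so that $\lambda\Theta\le\delta$.

\proofstep{Start.} By~\eqref{eq:bad}, some $\theta_0\in[2,\Theta]$ is $\delta$-stable for both $z_1$ and $z_2$. On $[0,\Theta]$ we have $f(\lambda_1\theta)+c_1\le f(\lambda_2\theta)+c_2$. So $z_1(\theta_0)\le z_2(\theta_0)$ by Lemma~\ref{lem:parab}. With Lemma~\ref{lem:start}, we obtain $\delta$-stable parameters $s_k^1$ such that
\[
 \ts_k(s_k^1)\in[0,\delta]\qquad\text{and}\qquad U_1(s^1_1)\le U_2(s^1_2).
\]

\proofstep{Induction.} For $n\ge2$ with $n\delta<T$, choose $\delta$-stable parameters $s_k^n$ with $\ts_k(s_k^n)\in((n-1)\delta,n\delta]$. If $\lambda_k=0$, this is possible by Lemma~\ref{lem:start}. If $\lambda_k>0$, it is possible by~\eqref{eq:bad}, because the corresponding $\theta$-interval lies in $[2,\infty)$ and has length $\delta/\lambda_k\ge\Theta>C_1/\delta$. Lemma~\ref{lem:step} gives inductively $U_1(s_1^n)\le U_2(s_2^n)$.

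Given $t\in[\delta,T)$, let $n:=\lfloor t/\delta\rfloor$ and $b_k:=\max\ts_k^{-1}(t)\ge s_k^n$. At least one $\lambda_k$ vanishes, and the corresponding state $U_k(b_k)$ is stable. Lemma~\ref{lem:step} on the intervals $[s_k^n,b_k]$ gives $U_1(b_1)\le U_2(b_2)$, as claimed.

It remains to choose $\delta$. If $\lambda=0$, every small $\delta$ satisfies~\eqref{eq:delta}. If $\lambda>0$, take $\delta:=\sqrt{(3+2C_1)\lambda}$ and $C:=(1+2L+T)\sqrt{3+2C_1}$. For $\delta>1$ the assertion is then empty.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniq}}

The viscous solution is unique by Lemma~\ref{lem:parab}. Part~(i) follows from Proposition~\ref{prop:comp} with $N+1$ in place of $N$, after doubling the constant.

For~(ii), define
\[
 F(c):=\sum_{i=1}^m\int_0^T\!\!\int_\Omega u_i^c\dd x\dd t .
\]
Proposition~\ref{prop:comp} with $\lambda=0$ shows that $u^{c_1}\le u^{c_2}$ on $(0,T)$ for $c_1<c_2$, whichever solutions are chosen. So $F$ is non-decreasing, and its set $\mathcal N$ of discontinuities is countable. Let $c\notin\mathcal N$ and let $\hat u$ come from another parametrized solution with loading $f+c$. Both $\hat u$ and $u^c$ lie between $u^{c-\eps}$ and $u^{c+\eps}$. Hence
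\[
 \norm{\hat u-u^c}_{\Lrm^1((0,T)\times\Omega)}\le F(c+\eps)-F(c-\eps)\to0\qquad\text{as }\eps\to0 .
\]
By right-continuity, $\hat u=u^c$ on $[0,T)$. Now Theorem~\ref{thm:ex}(iii) shows that every sequence $\lambda_j\downarrow0$ has a subsequence along which $u^c_{\lambda_j}(t)\to u^c(t)$ in $X$ at all continuity points in $(0,T)$. So the whole family converges there.

For~(iii), note that $u^c_\lambda(t)$ and $u^c(t)$ are bounded in $\Lrm^1$, uniformly for $\abs c\le N+1$. This follows from~\eqref{eq:energybound}, and from~\eqref{eq:balance} with Gronwall's lemma. In particular, it suffices to consider $\lambda\le\lambda_0$ with $C\sqrt{\lambda_0}\le1$. Both maps are monotone in $c$, so the error is measurable in $c$. Since $u^c$ also lies between the bounds in~\eqref{eq:sandwich},
\[
 \norm{u^c_\lambda-u^c}_{\Lrm^1((0,T)\times\Omega)}\le F(c+C\sqrt\lambda)-F(c-C\sqrt\lambda)+C'\sqrt\lambda .
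\]
The right-hand side is $\mathrm O(\sqrt\lambda)$ wherever the monotone function $F$ is differentiable, that is, for almost every $c$. Its integral over $[-N,N]$ is at most
\[
 2C\sqrt\lambda\,\bigl(F(N+1)-F(-N-1)\bigr)+2NC'\sqrt\lambda .
\]
This completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{ARS} V.~Agostiniani, R.~Rossi, and G.~Savar\'e, \emph{Singularly perturbed gradient flows and evolution of critical points in infinite dimensions}, arXiv:2603.17458.

\bibitem{BBK} E.~Bossolini, M.~Br{\o}ns, and K.~U. Kristiansen, \emph{Canards in stiction: on solutions of a friction oscillator by regularization}, arXiv:1703.08437.

\bibitem{Brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{CV} P.~Colli and A.~Visintin, \emph{On a class of doubly nonlinear evolution equations}, Comm. Partial Differential Equations \textbf{15} (1990), 737--756.

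\bibitem{CD} L.~Courte and P.~Dondl, \emph{Viscosity solutions for doubly-nonlinear evolution equations}, arXiv:2003.05751.

\bibitem{CDS} L.~Courte, P.~Dondl, and U.~Stefanelli, \emph{Pinning of interfaces by localized dry friction}, arXiv:1909.04717.

\bibitem{Davies} E.~B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem{EM} M.~A. Efendiev and A.~Mielke, \emph{On the rate-independent limit of systems with dry friction and small viscosity}, J. Convex Anal. \textbf{13} (2006), 151--167.

\bibitem{FKP} W.~M. Feldman, I.~C. Kim, and N.~Po\v{z}\'ar, \emph{An obstacle approach to rate independent droplet evolution}, arXiv:2410.06931.

\bibitem{Kato} T.~Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem{Knees} D.~Knees, \emph{Convergence analysis of time-discretisation schemes for rate-independent systems}, ESAIM Control Optim. Calc. Var. \textbf{25} (2019), 65.

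\bibitem{MRS12} A.~Mielke, R.~Rossi, and G.~Savar\'e, \emph{BV solutions and viscosity approximations of rate-independent systems}, ESAIM Control Optim. Calc. Var. \textbf{18} (2012), 36--80.

\bibitem{MRS16} A.~Mielke, R.~Rossi, and G.~Savar\'e, \emph{Balanced Viscosity (BV) solutions to infinite-dimensional rate-independent systems}, J. Eur. Math. Soc. \textbf{18} (2016), 2107--2165.

\bibitem{MZ} A.~Mielke and S.~Zelik, \emph{On the vanishing-viscosity limit in parabolic systems with rate-independent dissipation terms}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{13} (2014), 67--135.

\bibitem{RSV} F.~Rindler, S.~Schwarzacher, and J.~J.~L. Vel\'azquez, \emph{Two-speed solutions to non-convex rate-independent systems}, arXiv:1907.05035. Numbering refers to the version of July 2019.

\bibitem{RS} R.~Rossi and G.~Savar\'e, \emph{A characterization of energetic and BV solutions to one-dimensional rate-independent systems}, Discrete Contin. Dyn. Syst. Ser. S \textbf{6} (2013), 167--191.

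\bibitem{SW} P.~Szmolyan and M.~Wechselberger, \emph{Canards in $\R^3$}, J. Differential Equations \textbf{177} (2001), 419--453.

\bibitem{Verhulst} F.~Verhulst, \emph{Methods and applications of singular perturbations}, Springer, 2005.

\end{thebibliography}

\end{document}
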